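\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

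\title[finitely presented automorphism groups]{Finite presentation of automorphism groups of varieties birational to products over $\overline{\mathbb F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a normal projective variety, of any dimension, over the algebraic closure of a finite field. Suppose that it is birational to a product of an abelian variety, a canonically polarized manifold and non-ruled surfaces with $b_1=0$. We prove that the component group of its automorphism group is finitely presented, and that it has only finitely many models over each finite field.
\end{abstract}

\maketitle

\section{Introduction}

Our base field $k$ is an algebraic closure of $\F_p$, where $p$ is any prime. For a smooth projective surface, the condition $b_1=0$ means that the Albanese variety is trivial. It holds for K3, Enriques and rational surfaces. A model of a variety $X$ over a finite field $\F_q\subset k$ is an $\F_q$-variety which becomes isomorphic to $X$ over $k$.

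Mazur \cite[\S 17]{Ma93} asked whether $\Aut(X)/\Aut^0(X)$ is finitely generated for every smooth projective variety $X$. There are counterexamples over $\C$ and over transcendental extensions of $k$, but the question is open over $k$ itself. We answer it for the following birational classes.

\begin{theorem}\label{thm1}
Let $X$ be a normal projective variety over $k$ which is birational to
$$A\times W\times S_1\times\cdots\times S_r .$$
Here $A$ is an abelian variety, $W$ is a smooth projective variety with ample canonical class (either may be a point), and the $S_i$ are non-ruled smooth projective surfaces with $b_1=0$. Then:
\begin{enumerate}
\item $\Aut(X)/\Aut^0(X)$ is finitely presented, and is even of type $F_\infty$.
\item Over each finite subfield of $k$, the variety $X$ has only finitely many models up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem1}
\begin{enumerate}
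\item The closest earlier result is due to Oguiso \cite[Theorem 1.1 and Section 2]{Og20}. He proved finite generation for smooth projective non-rational surfaces over $k$ when $p$ is odd. Theorem \ref{thm1} has no restriction on the dimension or on $p$.
\item The hypothesis on the base field cannot be dropped. Assertion (1) fails over $\C$ for blow-ups of K3 surfaces \cite{DO19} and of Enriques surfaces \cite{KO19}. It also fails for a blow-up of a K3 surface over every algebraically closed field of odd characteristic which is not algebraic over its prime field \cite{Og20}.
\item The first counterexample to Mazur's question, due to Lesieutre \cite{Le18}, is uniruled, and so are those of \cite{DOY22} and \cite{DOYZ26}. Theorem \ref{thm31}(1) below allows rational surfaces and projective spaces as factors. It shows that, over $k$, no stabilizer of a closed subscheme of such a product can have a non-finitely generated component group.
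\item We do not settle Mazur's question for all varieties over $k$. For instance, we say nothing about the full automorphism group of a general rational variety of high dimension.
\end{enumerate}
\end{remark}

We use a technique of \cite{DO19} and \cite{KO19}: up to finite index, the automorphisms of a blow-up are described by a stabilizer on the minimal model. On a surface one blows up points. Points over $k$ have finite orbits, and this is the basis of Oguiso's proof. In higher dimension the centers usually have infinite orbits even over $k$. Moreover, the automorphism group of a product of two K3 surfaces may contain a product of non-abelian free groups, which has many subgroups that are not finitely presented.

Two steps overcome this. We show that the stabilizer of a subscheme is, up to finite index, cut out by polynomial equations on the N\'eron--Severi group (Lemma \ref{lem31}). We then prove a finiteness theorem for all subgroups cut out in this way from a product of arithmetic and geometrically finite groups (Proposition \ref{prop32}). The idea of producing isomorphisms by counting polarized varieties over a finite field goes back to Tate \cite{Ta66}. Resolution of singularities is not needed.

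For a projective variety $V$, let $N(V)$ be the lattice of line bundles modulo numerical equivalence. For a closed subscheme $Z\subset V$, put
$$\Dec(V,Z):=\{g\in\Aut(V)\mid g(Z)=Z \text{ as subschemes}\}.$$
For $G\subset\Aut(V)$, we write $G^*\subset\GL(N(V))$ for the image of $G$ under $g\mapsto g_*=(g^{-1})^*$. The automorphisms fixing an ample numerical class form a group scheme of finite type. In particular, the kernel $\Aut_\tau(V)$ of $\Aut(V)\to\Aut(V)^*$ is of finite type, and it contains $\Aut^0(V)$ with finite index (see \cite[Theorem 2.10]{Br19}).

\section{Preliminaries}\label{sect2}

We first collect the group theory that we need. Then we describe $\Aut(V)^*$ for surfaces and for products.

\subsection{Arithmetic groups and geometrically finite groups}\label{sub1}

A group is of type $F$ if it has a finite classifying space, and of type $VF$ if some subgroup of finite index is of type $F$. Groups of type $F$ are torsion free. They are closed under extensions and under passing to subgroups of finite index. If the quotient of a group by a finite normal subgroup is of type $VF$, then the group is of type $F_\infty$, hence finitely presented.

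Let $N$ be a lattice and $H\subset\GL(N_\Q)$ an algebraic $\Q$-subgroup. A subgroup of $H(\Q)$ is arithmetic if it is commensurable with $H(\Z):=H(\Q)\cap\GL(N)$. It is then also arithmetic in its own Zariski closure. We use the following facts.
\begin{enumerate}
\item[(A1)] A surjective morphism of $\Q$-groups maps arithmetic subgroups onto arithmetic subgroups \cite[Theorem 4.1]{PR94}.
\item[(A2)] An arithmetic group has a subgroup of finite index which is neat, that is, the eigenvalues of each element generate a torsion-free subgroup of $\C^\times$ \cite[\S 17]{Bo69}.
\item[(A3)] If $H$ is connected and has no non-trivial $\Q$-character, then its arithmetic subgroups are lattices in $H(\R)$ \cite[Theorem 9.4]{BH62}.
\item[(A4)] A torsion-free arithmetic group is of type $F$ \cite[\S 11.1]{BS73}.
\end{enumerate}

If $N$ has signature $(1,n)$, let $\HH(N)$ be one sheet of the hyperboloid $x^2=1$, and let $\Or^+(N)$ be the group of isometries of $N$ preserving it. A discrete group of isometries of a real hyperbolic space is \emph{geometrically finite} if each of its limit points is conical or bounded parabolic. Elementary groups and lattices, in particular $\Or^+(N)$, are geometrically finite. The notion is unchanged when the action is restricted to an invariant totally geodesic subspace. A geometrically finite group is finitely generated, and it is of type $F$ if it is torsion free. For these facts see \cite{Bow93} and \cite{Bow95}.

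The next theorem is due to Susskind and Swarup \cite{SS92}; see also \cite[Corollary 1.3]{Hr10}.

\begin{theorem}\label{thm21}
The intersection of two geometrically finite subgroups of a geometrically finite group is geometrically finite.
\end{theorem}

\begin{definition}\label{def21}
A subgroup $\Delta\subset\GL(N)$ is \emph{hereditarily $VF$} if $\Delta\cap H$ is of type $VF$ for every algebraic $\Q$-subgroup $H\subset\GL(N_\Q)$.
\end{definition}

This property passes to commensurable subgroups of $\GL(N)$, and to intersections with algebraic $\Q$-subgroups.

\begin{lemma}\label{lem21}
A hereditarily $VF$ group $\Delta\subset\GL(N)$ has only finitely many conjugacy classes of elements of finite order.
\end{lemma}

\begin{proof}
The finite orders occurring in $\GL(N)$ are bounded, so we may fix the order $m$. We argue, for all $\Delta$ at once, by induction on the number of primes dividing $m$. The case $m=1$ is trivial.

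Let $\ell$ be a prime factor of $m$. Write an element of order $m$ as a product $g_1g_2$ of commuting elements, where $g_1$ has $\ell$-power order and $g_2$ has order prime to $\ell$. A group of type $VF$ has only finitely many conjugacy classes of finite $\ell$-subgroups \cite[Lemma IX.13.2]{Bro82}. Hence we may assume that $g_1$ belongs to a fixed finite set. The centralizer of $g_1$ in $\Delta$ is hereditarily $VF$. By induction, there are only finitely many possibilities for $g_2$ up to conjugation in this centralizer.
\end{proof}

\subsection{Surfaces over $k$}\label{sub2}

For K3 and Enriques surfaces with $p\ne2$, the following proposition is contained in work of Kikuta \cite{Ki24}, which relies on the cone theorem; see also \cite{To12}. We need it for other surfaces too, and give a direct proof.

\begin{proposition}\label{prop21}
Let $S$ be a smooth projective surface over $k$. Then $\Gamma:=\Aut(S)^*$ is a geometrically finite subgroup of $\Or^+(N(S))$.
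\end{proposition}

\begin{proof}
Put $N:=N(S)$, $\HH:=\HH(N)$ and $K:=K_S$, and fix an ample class $h$. We may assume that $\Gamma$ is non-elementary.

\medskip\noindent
{\it Step 1. The ample classes $L\in N$ with given $L^2$ and $L\cdot K$ form finitely many $\Gamma$-orbits.}

Choose a finite field $\F_q$ over which $S$ and line bundles generating $N$ are defined. Each of the classes in question is represented by a line bundle over $\F_q$, and they all have the same Hilbert polynomial. By the boundedness theorem for polarized smooth surfaces \cite{MM64}, which holds in every characteristic, there is one $m$ for which all the $mL$ are very ample. They embed $S$ over $\F_q$ in a fixed projective space, with a fixed Hilbert polynomial. The Hilbert scheme has only finitely many $\F_q$-points, and two embeddings with the same image differ by an automorphism of $S$. This proves Step 1.

\medskip
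For each primitive isotropic $e\in N$ with $e\cdot h>0$, consider the horoball
$$B_e:=\{x\in\HH\mid x\cdot e<1/2\}.$$
These horoballs form a locally finite family. Their closures are disjoint, because $1\le e\cdot e'\le2(x\cdot e)(x\cdot e')$ for $e\ne e'$. By reduction theory, $\Or^+(N)$ acts cocompactly on $\HH_0:=\HH\setminus\bigcup_eB_e$. Let $\mathcal C\subset\HH$ be the convex hull of the limit set $\Lambda_\Gamma$.

\medskip\noindent
{\it Step 2. The group $\Gamma$ acts cocompactly on $\mathcal C\cap\HH_0$.}

A point of $\Lambda_\Gamma$ is a limit of classes $\gamma h/(\gamma h\cdot h)$ with $\gamma h\cdot h\to\infty$, while $\gamma h\cdot K$ is constant. Hence every $x\in\mathcal C$ is nef and satisfies $x\cdot K=0$.

For $x\in\HH$, define a Euclidean norm by $|v|_x^2:=2(v\cdot x)^2-v^2$. It satisfies $|v\cdot w|\le|v|_x|w|_x$. For $x\in\mathcal C$, the number $\kappa:=|K|_x=\sqrt{-K^2}$ does not depend on $x$. If $C$ is an irreducible curve, adjunction gives $-C^2\le K\cdot C+2$. Thus $|C|_x^2\le2(x\cdot C)^2+\kappa|C|_x+2$. With $c:=\kappa+2$, we obtain
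\begin{equation}\label{eq21}
|C|_x\le c\max(1,\,x\cdot C)\qquad(x\in\mathcal C).
\end{equation}

Let $(x_j)$ be a sequence in $\mathcal C\cap\HH_0$. After passing to a subsequence, there are $g_j\in\Or^+(N)$ such that $y_j:=g_jx_j$ converges to some $y\in\HH$. The vectors $g_jK$ lie in a bounded subset of $N$. By \eqref{eq21}, so do the sets
$$\Sigma_j:=\{g_j[C]\mid C\text{ is an irreducible curve with }x_j\cdot C\le1\}.$$
So we may assume that $g_jK=K'$ and $\Sigma_j=\Sigma$ are independent of $j$.

The class $y$ is non-negative on the finite set $\Sigma$, and $g_1h$ is positive on it. Hence there is a rational class $z$ in the positive cone which is positive on $\Sigma$ and satisfies $|z-y|_y<1/c$. For large $j$ we also have $|z-y_j|_{y_j}<1/c$. For such $j$, and for every irreducible curve $C$ with $x_j\cdot C>1$, inequality \eqref{eq21} gives
$$z\cdot g_j[C]\ \ge\ x_j\cdot C-|z-y_j|_{y_j}\,|C|_{x_j}\ >\ 0 .$$
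By Nakai's criterion, $g_j^{-1}z$ is ample.

Choose $n>0$ with $nz\in N$, and put $L_j:=g_j^{-1}(nz)$. The numbers $L_j^2=n^2z^2$ and $L_j\cdot K=nz\cdot K'$ are constant. By Step 1, we may assume that $\gamma_jL_j=L$ for some $\gamma_j\in\Gamma$ and a fixed ample class $L$. Then $L\cdot\gamma_jx_j=nz\cdot y_j$ is bounded. So the points $\gamma_jx_j$ stay in a compact set, which proves Step 2.

\medskip\noindent
{\it Step 3. Every $\xi\in\Lambda_\Gamma$ is conical or bounded parabolic.}

Take a geodesic ray in $\mathcal C$ ending at $\xi$. If it meets $\HH_0$ at arbitrarily large times, then $\xi$ is conical by Step 2. Otherwise it eventually stays in one horoball $B_e$, whose center is $\xi$.

In the second case, Step 2 and the local finiteness of the horoballs show that the stabilizer $\Gamma_e$ acts cocompactly on $\mathcal C\cap\partial B_e$. Projection from $\xi$ identifies $\Lambda_\Gamma\setminus\{\xi\}$ equivariantly with a closed subset of $\mathcal C\cap\partial B_e$. So $\Gamma_e$ acts cocompactly on $\Lambda_\Gamma\setminus\{\xi\}$. This set is not compact, since $\Lambda_\Gamma$ has no isolated point, and hence $\Gamma_e$ is infinite. As $\Gamma_e$ preserves $B_e$, it contains no loxodromic element. Thus $\xi$ is bounded parabolic.
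\end{proof}

\subsection{Products}\label{sub3}

From now on we keep the following setting.

\begin{assumption}\label{ass21}
We have $Y=Y_0\times Y_1\times\cdots\times Y_r$, where $Y_0=A\times W$ with $A$ and $W$ as in Theorem \ref{thm1}. Each $Y_i$ with $i\ge1$ is either a smooth projective surface with $b_1=0$, possibly rational, or a projective space.
\end{assumption}

Since $Y_i$ has trivial Albanese variety for $i\ge1$, we have ${\rm Pic}(Y)=\bigoplus_{i=0}^r{\rm Pic}(Y_i)$. We put
$$N_i:=N(Y_i),\qquad\Gamma_i:=\Aut(Y_i)^*,$$
so that $N(Y)=\bigoplus_{i=0}^rN_i$. If $Y_i$ is a projective space, we regard $N_i$ as a lattice of signature $(1,0)$.

\begin{lemma}\label{lem22}
\begin{enumerate}
\item $\Gamma_0\times\cdots\times\Gamma_r$ has finite index in $\Aut(Y)^*$.
\item $\Gamma_0$ is arithmetic, and $\Gamma_i\subset\Or^+(N_i)$ is geometrically finite for $i\ge1$.
\end{enumerate}
In particular, $\Aut(Y)^*$ is finitely generated.
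\end{lemma}

\begin{proof}
We begin with (1). The top self-intersection form on $N(Y)_\Q$ is a positive multiple of $\prod_i\Phi_i$, where $\Phi_i(x)=x_i^{\dim Y_i}$. The group $\Aut(Y)$ permutes its irreducible factors up to scalars. So a subgroup $G$ of finite index preserves each $\Phi_i$ up to a scalar.

By the Hodge index theorem, the vectors $v$ with $\Phi_i(x+v)=\Phi_i(x)$ for all $x$ form the subspace $\bigoplus_{j\ne i}N_{j,\Q}$. Therefore $G$ preserves these subspaces, and hence each $N_i$. The curves contracted by $Y\to Y_i$ are those orthogonal to $N_i$. By the rigidity lemma, every $g\in G$ descends to each $Y_i$. Thus $G\subset\prod_i\Aut(Y_i)$.

In (2), the assertion for $i\ge1$ follows from Proposition \ref{prop21}. Consider $Y_0$. The projection $Y_0\to W$ is a pluricanonical map, so $\Aut(Y_0)$ acts on $W$. The group $\Aut(W)$ fixes an ample class and so has finitely many components. Hence a subgroup of finite index in $\Gamma_0$ comes from automorphisms over $W$.

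Let $\beta:W\to B$ be the Albanese morphism. Up to a translation of $A$, which is numerically trivial, an automorphism of $Y_0$ over $W$ has the form
$$(a,w)\mapsto(\alpha(a)+u(\beta(w)),\,w),\qquad\alpha\in\End(A)^\times,\quad u\in\Hom(B,A).$$
These maps form a group $\Pi$. It is the group of units of $\End(A\times B)$ of the shape $\left(\begin{smallmatrix}\alpha&u\\0&1\end{smallmatrix}\right)$, and so it is arithmetic.

The group $N(Y_0)$ is generated by pull-backs from $W$ and from $A\times B$. The former are fixed by $\Pi$. On $N(A\times B)$, pull-back by an endomorphism is a quadratic function of the endomorphism, by the theorem of the cube. Therefore $\Pi\to\GL(N_0)$ extends to a $\Q$-morphism on the Zariski closure of $\Pi$. By (A1), $\Pi^*$ is arithmetic, and hence so is $\Gamma_0$.
\end{proof}

\begin{lemma}\label{lem23}
If $K_Y$ is nef, then $\Bir(Y)=\Aut(Y)$.
\end{lemma}

\begin{proof}
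Let $f\in\Bir(Y)$, and let $T$ be the normalization of its graph, with projections $b,b':T\to Y$. Write
$$K_T=b^*K_Y+E=b'^*K_Y+E'.$$
Since $Y$ is smooth, $E$ is effective and its components are exactly the $b$-exceptional prime divisors. The same holds for $E'$ and $b'$. The Cartier divisor $E-E'$ is $b$-nef, and $b_*(E'-E)\ge0$. The negativity lemma \cite[Lemma 3.39]{KM98}, which is valid in any characteristic, gives $E'\ge E$. By symmetry $E=E'$. So $f$ is an isomorphism in codimension one.

Take ample line bundles $H$ and $L'$ such that $L'-f_*H$ is very ample, and put $L:=f^*L'$. Then $|L-H|$ is non-empty and has no fixed component. By the K\"unneth formula, the same is true for the component of $L-H$ in each ${\rm Pic}(Y_i)$. So this component is nef for $i\ge1$. For $i=0$, it is effective on a general fiber $A\times\{w\}$, hence nef on every such fiber.

It follows that $L$ is ample on each $Y_i$ with $i\ge1$, and on the fibers of $Y_0\to W$. Since $K_W$ is ample and the $K_{Y_i}$ are nef, $L+mK_Y$ is ample for large $m$. Its strict transform $L'+mK_Y$ is ample as well. As $f$ identifies the section rings of these two line bundles, $f$ is an isomorphism.
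\end{proof}

\section{Decomposition groups and proof of Theorem \ref{thm1}}\label{sect3}

Let $Y$ be as in Assumption \ref{ass21}. We shall prove the following stronger statement.

\begin{theorem}\label{thm31}
\begin{enumerate}
\item For every closed subscheme $Z\subset Y$, the group $\Dec(Y,Z)^*$ is hereditarily $VF$.
\item Assume that $K_Y$ is nef, and let $X$ be a normal projective variety birational to $Y$. Then $\Aut(X)^*\subset\GL(N(X))$ is hereditarily $VF$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1}, assuming Theorem \ref{thm31}]
Replace each $S_i$ by its minimal model. Then the product has nef canonical class, and Theorem \ref{thm31}(2) applies. The surjection $\Aut(X)/\Aut^0(X)\to\Aut(X)^*$ has finite kernel, so (1) follows.

For (2), let $X_1$ be a model over $\F_q$ and choose an isomorphism $(X_1)_k\simeq X$. Then ${\rm Gal}(k/\F_q)$ acts on $N(X)$ through a finite quotient. Let $\sigma(X_1)\in\GL(N(X))$ be the image of the Frobenius element. It has finite order and normalizes $\Aut(X)^*$. Changing the isomorphism conjugates it by an arbitrary element of $\Aut(X)^*$.

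For all models, these elements lie in one coset of $\Aut(X)^*$. So they lie in one subgroup of $\GL(N(X))$ which contains $\Aut(X)^*$ with finite index. By Lemma \ref{lem21}, they form finitely many classes under conjugation by $\Aut(X)^*$.

It therefore suffices to count the models $X_2$ with $\sigma(X_2)=\sigma(X_1)$, for a fixed $X_1$. The cocycle which twists $X_1$ into such an $X_2$ takes values in $\Aut_\tau(X)$. This is the group of $k$-points of an algebraic group over $\F_q$. Its first Galois cohomology set is finite by Lang's theorem \cite{La56}, which proves (2).
\end{proof}

The remainder of the section is devoted to Theorem \ref{thm31}. We start by transferring the problem from $X$ to $Y$.

\begin{proposition}\label{prop31}
Assertion (1) of Theorem \ref{thm31} implies assertion (2).
\end{proposition}

\begin{proof}
Fix a birational map $X\dashrightarrow Y$. Let $X'$ be the normalization of its graph, with projections $a:X'\to X$ and $b:X'\to Y$. By Lemma \ref{lem23}, we have $\Aut(X)\subset\Aut(Y)$. In particular, $\Aut(X)$ acts on $X'$.

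Let $E_1,\dots,E_s$ be the $b$-exceptional prime divisors. Let $\mathcal E\subset N(X')_\Q$ be spanned by the Cartier divisors supported on $\bigcup_jE_j$. Then
\begin{equation}\label{eq31}
N(X')_\Q=b^*N(Y)_\Q\oplus\mathcal E .
\end{equation}
Indeed, the two subspaces span because $Y$ is smooth, and the sum is direct by the negativity lemma. If $g\in\Aut(Y)$ lifts to $X'$ and preserves each $E_j$, then it acts on \eqref{eq31} as $g_*\oplus\id$. Put
$$U:=a^*N(X)_\Q,\qquad H_U:=\{h\in\GL(N(Y)_\Q)\mid(h\oplus\id)(U)=U\}.$$
Then $H_U$ is an algebraic $\Q$-group. Restriction to $U$ defines a $\Q$-morphism
$$\rho:H_U\to\GL(N(X)_\Q).$$

Take an ample divisor $L$ on $X$, and write $a^*L=b^*M-F$ with $F$ exceptional for $b$. Since $X'\to X\times Y$ is finite, $-F$ is $b$-ample. Hence $F$ is effective. After replacing $L$ by a multiple, the algebra $\bigoplus_{m\ge0}b_*\sO_{X'}(-mF)$ is generated in degree one. Then $X'$ is the blow-up of $Y$ along the closed subscheme $Z$ with ideal $b_*\sO_{X'}(-F)$. In particular, $\Dec(Y,Z)$ acts on $X'$.

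Let $G\subset\Aut(X)$ and $D\subset\Dec(Y,Z)$ be the subgroups preserving each $E_j$. Both have finite index. We claim that
\begin{equation}\label{eq32}
G=\{g\in D\mid g_*\in H_U\}.
\end{equation}
An element of $G$ preserves $F$, hence $Z$, and it preserves $U$. Conversely, suppose that $g\in D$ preserves $U$. The curves contracted by $a$ are those orthogonal to $U$, so $g$ permutes them. As $X$ is normal, $a_*\sO_{X'}=\sO_X$. By the rigidity lemma, $g$ and $g^{-1}$ descend to $X$. This proves \eqref{eq32}.

By \eqref{eq32}, the image of $G$ in $\GL(N(Y))$ is $\Delta:=D^*\cap H_U$. It is hereditarily $VF$ by Theorem \ref{thm31}(1), and $\rho(\Delta)$ has finite index in $\Aut(X)^*$.

An element of the kernel of $\rho|_\Delta$ comes from $\Aut_\tau(X)$. The $k$-points of an algebraic group over $k$ have finite order. So this kernel is a torsion subgroup of $\GL(N(Y))$, and is therefore finite.

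Now let $H\subset\GL(N(X)_\Q)$ be an algebraic $\Q$-subgroup. The group $\Delta\cap\rho^{-1}(H)$ has a subgroup of finite index of type $F$. This subgroup is torsion free, so $\rho$ embeds it in $\rho(\Delta)\cap H$, with finite index. Hence $\rho(\Delta)$ is hereditarily $VF$, and so is $\Aut(X)^*$.
\end{proof}

Next we replace the condition $g(Z)=Z$ by a numerical one. The function
$$P_Z(L):=\chi(Z,L|_Z)$$
depends only on the numerical class of $L$. It is a polynomial on $N(Y)$ with rational coefficients \cite{Kl66}. Let $H_Z\subset\GL(N(Y)_\Q)$ be the algebraic $\Q$-subgroup preserving $P_Z$.

\begin{lemma}\label{lem31}
$\Dec(Y,Z)^*$ is a subgroup of finite index in $\Aut(Y)^*\cap H_Z$.
\end{lemma}

\begin{proof}
The inclusion is clear. By Lemma \ref{lem22}, there is a finitely generated subgroup $G\subset\Aut(Y)$ with $G^*=\Aut(Y)^*$. Fix a very ample line bundle $L$. Choose a finite field $\F_q$ over which $Y$, $Z$, $L$ and the generators of $G$ are defined. Then every element of $G$ is defined over $\F_q$.

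Put $G_1:=\{g\in G\mid g_*\in H_Z\}$, so that $G_1^*=\Aut(Y)^*\cap H_Z$. For $g\in G_1$ and $m\in\Z$, we have
$$\chi(g(Z),mL)=P_Z(m\,g^*L)=P_Z(mL).$$
Thus the $G_1$-orbit of $Z$ consists of $\F_q$-points of a single projective Hilbert scheme, and so it is finite. Hence $G_1\cap\Dec(Y,Z)$ has finite index in $G_1$.
\end{proof}

\begin{remark}\label{rem31}
If $Z$ has dimension zero, then $P_Z$ is constant and $H_Z$ is the whole linear group. In the examples of \cite{DO19} and \cite{Og20}, the stabilizer of such a subscheme has infinite index. So Lemma \ref{lem31} fails over the fields considered there.
\end{remark}

What remains is a statement about groups alone.

\begin{proposition}\label{prop32}
Let $N=N_0\oplus\cdots\oplus N_r$, where $N_i$ has signature $(1,n_i)$ for $i\ge1$. Let $\Gamma_0\subset\GL(N_0)$ be arithmetic, and let $\Gamma_i\subset\Or^+(N_i)$ be geometrically finite for $i\ge1$. Then $\Gamma:=\Gamma_0\times\cdots\times\Gamma_r$ is hereditarily $VF$.
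\end{proposition}

\begin{proof}
Let $H\subset\GL(N_\Q)$ be an algebraic $\Q$-subgroup. We may replace $\Gamma\cap H$ by a subgroup of finite index. So we may replace $H$ by the identity component of the Zariski closure of $\Gamma\cap H$. Then $H$ is connected and preserves each $N_{i,\Q}$. Let $p_i:H\to\GL(N_{i,\Q})$ be the restriction, and put $H_i:=p_i(H)$.

Choose a neat subgroup $\Lambda\subset H(\Z)\cap H(\R)^0$ of finite index such that $p_0(\Lambda)\subset\Gamma_0$ and $p_i(\Lambda)\subset\Or^+(N_i)$ for $i\ge1$. This is possible because $\Gamma_0$ is arithmetic. Each $p_i(\Lambda)$ is neat, hence torsion free, and it is arithmetic in $H_i$ by (A1). The group
\begin{equation}\label{eq33}
\Delta:=\Gamma\cap\Lambda=\{\lambda\in\Lambda\mid p_i(\lambda)\in\Gamma_i\text{ for all }i\ge1\}
\end{equation}
has finite index in $\Gamma\cap H$ and is Zariski dense in $H$. We will show that it is of type $F$.

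\medskip\noindent
{\it Step 1. If $i\ge1$ and $p_i(\Delta)$ is elementary, then it has finite index in $p_i(\Lambda)$.}

If $p_i(\Delta)$ is trivial, then so is $H_i$.

Suppose that $p_i(\Delta)$ contains a loxodromic element. Then it preserves a geodesic. By Zariski density, so does $p_i(\Lambda)$, and this discrete group is then virtually cyclic.

In the remaining case, all non-trivial elements of $p_i(\Delta)$ are parabolic. Their eigenvalues have absolute value one. So they are roots of unity by Kronecker's theorem, and they equal $1$ by neatness. Hence $H_i$ is unipotent. A Zariski dense subgroup of an arithmetic subgroup of a unipotent group has finite index \cite[Chapter II]{Ra72}. This proves Step 1.

\medskip
For each such $i$, replace $\Lambda$ by $\Lambda\cap p_i^{-1}(p_i(\Delta))$. This does not change $\Delta$. The only conditions left in \eqref{eq33} are those indexed by
$$I:=\{i\ge1\mid p_i(\Delta)\text{ is non-elementary}\}.$$
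If $I$ is empty, then $\Delta=\Lambda$ and (A4) applies. Assume that $I$ is not empty.

For $i\in I$, let $V_i\subset N_{i,\R}$ be the linear span of the limit set of $p_i(\Delta)$. It has signature $(1,m_i)$ with $m_i\ge2$. By Zariski density, it is invariant under $H(\R)$. Put
$$\HH_i:=\HH(N_i)\cap V_i,\qquad L_i:={\rm SO}(V_i)^0,$$
and let $q_i:H(\R)^0\to L_i$ be the restriction.

\medskip\noindent
{\it Step 2. Each $q_i$ is surjective.}

The group $p_i(\Delta)$ acts irreducibly on $V_i$. Indeed, a degenerate invariant subspace would give a fixed point at infinity. If an invariant subspace is non-degenerate, then it or its orthogonal complement in $V_i$ meets $\HH_i$. That subspace contains the limit set, and so it equals $V_i$. Now a connected Lie subgroup of ${\rm SO}(1,m)^0$ which acts irreducibly on $\R^{1,m}$ is the whole group \cite{DSO01}. This proves Step 2.

\medskip
For $J\subset I$, write $p_J:=(p_j)_{j\in J}$, $q_J:=(q_j)_{j\in J}$ and $L_J:=\prod_{j\in J}L_j$.

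\medskip\noindent
{\it Step 3. If $q_J:H(\R)^0\to L_J$ is surjective, then $q_J(\Lambda)$ is a lattice in $L_J$, and $p_J(\Lambda)\to q_J(\Lambda)$ is an isomorphism.}

Put $H_J:=p_J(H)$. The map $H_J(\R)^0\to L_J$ is surjective. Its kernel is compact, since each $V_j^\perp$ is negative definite. As $L_J$ is semisimple, $H_J$ has no non-trivial $\Q$-character. By (A1) and (A3), $p_J(\Lambda)$ is a lattice in $H_J(\R)^0$. So its image in $L_J$ is a lattice. Being discrete and torsion free, $p_J(\Lambda)$ meets the compact kernel trivially. This proves Step 3.

\medskip\noindent
{\it Step 4. The group $\Delta$ is of type $F$.}

Let $i\in I$. By Steps 2 and 3, $p_i(\Lambda)$ acts faithfully on $\HH_i$ as a lattice. So it is a geometrically finite subgroup of $\Or^+(N_i)$. By Theorem \ref{thm21}, $p_i(\Lambda)\cap\Gamma_i$ is geometrically finite. Let $\Delta_i\subset q_i(\Lambda)$ be its image. Then $\Delta_i$ is geometrically finite on $\HH_i$, and
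$$\Delta=\{\lambda\in\Lambda\mid q_i(\lambda)\in\Delta_i\text{ for all }i\in I\}.$$

Write $i\sim j$ if $q_i$ and $q_j$ have the same kernel. In this case $q_j=\theta_{ji}\circ q_i$ for an isomorphism of Lie groups $\theta_{ji}:L_i\to L_j$. Such an isomorphism is induced by an isometry $\HH_i\to\HH_j$. Let $J\subset I$ be a set of representatives for this equivalence relation. For $j\in J$, put
$$\Delta_j':=\bigcap_{i\sim j}\theta_{ji}(\Delta_i)\subset q_j(\Lambda).$$
By Theorem \ref{thm21}, applied in the lattice $q_j(\Lambda)$, the group $\Delta_j'$ is geometrically finite. It is torsion free, so it is of type $F$.

The groups $L_j$ are simple and non-abelian, and the surjections $q_j$ with $j\in J$ have distinct kernels. Therefore $q_J$ is surjective. By Step 3, $q_J(\Lambda)$ is a lattice in $L_J$. It is contained in the lattice $\prod_{j\in J}q_j(\Lambda)$, so it has finite index there. Step 3 also gives an exact sequence
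$$1\longrightarrow\Lambda\cap\ker p_J\longrightarrow\Delta\longrightarrow q_J(\Lambda)\cap\prod_{j\in J}\Delta_j'\longrightarrow1 .$$
The left term is a torsion-free arithmetic group, so it is of type $F$ by (A4). The right term has finite index in $\prod_{j\in J}\Delta_j'$, so it is of type $F$ too. Hence $\Delta$ is of type $F$.
\end{proof}

By Lemma \ref{lem22} and Proposition \ref{prop32}, $\Aut(Y)^*$ is hereditarily $VF$. Together with Lemma \ref{lem31}, this gives Theorem \ref{thm31}(1). Proposition \ref{prop31} then gives Theorem \ref{thm31}(2), and the proof of Theorem \ref{thm1} is complete.

\end{document}
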